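# Zelevinsky maps for quivers with relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhang proved that a Zelevinsky map identifies every orbit closure of a type A quiver with a Kazhdan–Lusztig variety of $\mathrm{GL}(N)$. We determine how far this extends to quivers with zero relations. For a tree with relations, their theorem holds, with the same group, exactly when the algebra is a string algebra. For an arbitrary quiver with zero relations, equivariant Zelevinsky maps to complex Kac–Moody flag varieties exist exactly when the algebra is representation-finite and its arrows admit a certain two-colouring. The equivariance assumption can be dropped if there are no loops or oriented 2-cycles. We also construct Zelevinsky maps for all Brauer tree algebras.

**Keywords:** quiver locus, string algebra, Brauer tree, Kazhdan–Lusztig variety. **MSC:** 14M15, 16G20, 17B67.

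## 1. Introduction

The comparison of quiver orbit closures with Schubert varieties goes back to Zelevinsky [Ze], who treated equioriented quivers of type A. Lakshmibai and Magyar [LM] showed that his map is an isomorphism of schemes. Lusztig [Lu] embedded the nilpotent representations of an oriented cycle in an affine flag variety, and Magyar [Ma] applied this to circular complexes. Bobiński and Zwara [BZ] identified the singularities for all orientations of type A, and Kinser and Rajchgot [KR] found a Zelevinsky map for the bipartite orientation. Xu and Zhang [XZ] then constructed one for every orientation; see [El] for a recent application. Here we ask which quivers with relations have such a map.

Let $k$ be an algebraically closed field and $\Lambda=kQ/I$ a finite-dimensional algebra, with $I$ admissible. We call $\Lambda$ *monomial* if $I$ is generated by paths. Let $R(\mathbf d)$ be the reduced variety of representations of $\Lambda$ with dimension vector $\mathbf d$. A *quiver locus* is the closure $\overline{\mathcal O_M}$ of a $\mathrm{GL}(\mathbf d)$-orbit in $R(\mathbf d)$. Flag varieties $G/P$ may belong to any symmetrizable Kac–Moody group, including those of finite and affine type.

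**Definition 1.1.** A *Zelevinsky map* is a closed embedding $\zeta:R(\mathbf d)\to B^-vP/P$ that takes each quiver locus isomorphically onto a Kazhdan–Lusztig variety $\overline{BwP/P}\cap B^-vP/P$. It is *equivariant* if $\zeta(gM)=\rho(g)\zeta(M)$ for an isogeny $\rho$ from $\mathrm{SL}(\mathbf d)=\prod_x\mathrm{SL}(d_x)$ onto the derived group of a standard Levi subgroup.

The Zelevinsky maps mentioned above are equivariant. The main theorem of [XZ] is the case of our first result in which $Q$ has type A and $I=0$.

**Theorem 1.2.** *Let the underlying graph of $Q$ be a tree. If $\Lambda$ is a string algebra, then every $R(\mathbf d)$ has an equivariant Zelevinsky map with $G=\mathrm{GL}(N)$, where $N=\sum_x d_x$. Otherwise some $R(\mathbf d)$ has no Zelevinsky map to any flag variety.*

The same construction handles a family with non-monomial relations.

**Theorem 1.3.** *Let $\Lambda$ be a Brauer tree algebra, with any exceptional multiplicity. Every $R(\mathbf d)$ has an equivariant Zelevinsky map to an affine partial flag variety of $\mathrm{GL}(N)$.*

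Skowroński and Zwara [SZ] had compared the singularities of these loci with those for Nakayama algebras, and deduced that they are normal and Cohen–Macaulay. Theorem 1.3 identifies the varieties themselves.

A *two-colouring* of a monomial algebra assigns a sign to each arrow so that:

* distinct arrows with the same source, or with the same target, have opposite signs;
* composable arrows $a,b$ with $ba\notin I$ have the same sign.

In type A one colours the arrows by their direction. Our main result is the following classification.

**Theorem 1.4.** *For a monomial algebra $\Lambda$ over $\mathbb C$, the following are equivalent.*

1. *$\Lambda$ is representation-finite and has a two-colouring.*
2. *Every $R(\mathbf d)$ has an equivariant Zelevinsky map with $v=e$, so that each quiver locus becomes a dense open subset of a Schubert variety.*
3. *Every $R(\mathbf d)$ has an equivariant Zelevinsky map.*

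*If $Q$ has no loops and no oriented 2-cycles, they are also equivalent to:*

4. *Every $R(\mathbf d)$ has a Zelevinsky map.*

We do not know whether (4) implies (1) when there are loops or 2-cycles, and we do not classify algebras with non-monomial relations. The necessity statements concern Zelevinsky maps, not abstract isomorphisms of individual loci.

Several ingredients have earlier sources. The matrix in Section 4 extends that of [XZ]. We order its rows and columns by Green's walk around a tree [Gr], which underlies the stable equivalence between Brauer tree and Nakayama algebras [GR]. The dimension count there is in the spirit of Zwara's hom-controlled functors [Zw]. Gluing Dynkin diagrams to model a stratified space is an idea of He, Knutson and Lu; see [Hu, BH]. Splitting off the invariant part of a Poisson structure comes from quasi-Poisson geometry [AKM].

Sections 2 and 3 contain the preliminaries. Section 4 proves Theorems 1.2 and 1.3 and computes the Zelevinsky permutations. Sections 5 and 6 prove the two directions of Theorem 1.4, and Section 7 records some consequences.

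## 2. String algebras and two-colourings

Let $\Lambda$ be monomial. Each arrow $a$ has two *ends*, a tail at $s(a)$ and a head at $t(a)$. Two distinct ends at the same vertex are *linked*, unless they are the head of $a$ and the tail of $b$ with $ba\in I$. In this language, $\Lambda$ is a *string algebra* if no three ends are pairwise linked.

Let $\Gamma$ be the graph whose vertices are the ends, with an edge for each linked pair and an edge joining the two ends of each arrow. A two-colouring is the same as a bipartition of $\Gamma$: give each arrow the sign of its tail. In particular, a two-coloured algebra is a string algebra.

**Lemma 2.1.** *For a string algebra, the links at any one vertex of $Q$ form a bipartite graph. If $Q$ is a tree, a two-colouring exists.*

*Proof.* At one vertex there are at most four ends and no triangle. If $Q$ is a tree, every cycle of $\Gamma$ lies at one vertex of $Q$. ∎

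**Example 2.2.** Take arrows $a:1\to2$, $b:2\to3$, $c:1\to3$, $d:2\to4$ and the relation $ba=0$. This is a representation-finite gentle algebra. The arrow $c$ forces $a$ and $b$ to have the same colour, while $d$ forces them to have opposite colours. By Theorem 1.4, some $R(\mathbf d)$ has no Zelevinsky map.

A *string* is a reduced walk in $Q$ that contains no path of $I$ in either direction. A string algebra is representation-finite exactly when it has finitely many strings, and then every module is a direct sum of string modules [BR]. Such a module has a basis in which each arrow acts by a partial permutation matrix.

Given a two-colouring, we *read* positive arrows forwards and negative arrows backwards. After reversing it if necessary, every string traverses all its arrows in the reading direction.

## 3. Kazhdan–Lusztig varieties

We use [Ku] as a general reference. Let $T$ be the standard torus. For minimal coset representatives $v\le w$, write
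$$X_w^\circ=BwP/P,\qquad X_w=\overline{X_w^\circ},\qquad X^v_\circ=B^-vP/P,\qquad Y_w^v=X_w\cap X^v_\circ.$$
The open set $vX^e_\circ$ contains $X^v_\circ$. There are isomorphisms, compatible with inclusions of Schubert varieties [KL],
$$X_w\cap vX^e_\circ\cong X_v^\circ\times Y^v_w. \tag{3.1}$$
Thus the scheme $Y^v_w$ is reduced and irreducible of dimension $\ell(w)-\ell(v)$, and inclusion among these varieties is Bruhat order. Each of $X_w^\circ$ and $Y_w^v$ is contracted to its fixed point by a cocharacter of $T$. The tangent weight of a $T$-stable curve at a fixed point is a real root [Ku, §12.1].

**Lemma 3.1.** *If $R(\mathbf d)$ has a Zelevinsky map, it has finitely many orbits. If $\Lambda$ is monomial, $Q$ has no loops or oriented 2-cycles, and every $R(\mathbf d)$ has a Zelevinsky map, then $\Lambda$ is a string algebra.*

*Proof.* Only finitely many $w$ satisfy $\ell(w)\le\ell(v)+\dim R(\mathbf d)$. This proves the first statement, and excludes parallel arrows in the second.

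Suppose three ends are pairwise linked. Their arrows form a $D_4$ subquiver without relations. Put dimension 2 at its centre, 1 at its leaves and 0 elsewhere, and let all other arrows act by zero. Identifying $k^2$ with its dual, these representations are triples of vectors in $k^2$.

The space of triples is a locus of dimension 6. The triples spanning at most a line form a locus of dimension 4. Between them lie three loci of dimension 5, one for each dependent pair. But a Bruhat interval of length two has only two intermediate elements [BB, Lemma 2.7.3]. ∎

Over $\mathbb C$ we will use the standard $T$-invariant Poisson structure $\pi$ on $G/P$. It is induced by $r=\sum e_\alpha\wedge f_\alpha$, summed over dual bases of opposite root spaces. Only finitely many terms act on a given Schubert variety.

All $X_w$ and $Y^v_w$ are Poisson subvarieties. To recall why, let $u$ lie in the cone over $G/P$ in a highest weight module. The Casimir tensor $\Omega$ acts on $u\otimes u$ by a scalar. Since $r+\Omega\in\mathfrak b\mathbin{\hat\otimes}\mathfrak b^-$, the skew tensor $\pi$ is tangent to both the $B$-orbits and the $B^-$-orbits. The Jacobi identity holds because $[r,r]$ is a multiple of $[\Omega_{12},\Omega_{23}]$, which kills $u^{\otimes3}$.

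## 4. Zelevinsky map for trees and Brauer trees

### 4.1. Construction of the map

Let $\mathcal T$ be a plane tree with $n\ge1$ edges, whose vertices are signed so that neighbours have opposite signs. Walk around $\mathcal T$, with steps indexed by $\mathbb Z$ and the even steps leaving positive vertices. The walk has period $2n$.

For $x\in\mathbb Z$, let $2q(x)-1$ be the first step after step $2x$ that uses the same edge. Then $q$ is a bijection of $\mathbb Z$, and $1\le q(x)-x\le n$. Define a quiver $\widehat Q$ with vertex set $\mathbb Z$ and arrows
$$\beta:y\longrightarrow q(y)\quad\text{(positive)},\qquad \alpha:y\longrightarrow q^{-1}(y+n+1)\quad\text{(negative)}.$$
These pass from the edge of step $2y$ to the next edge around its positive or negative endpoint, respectively.

Write $y\prec x$ if $y<x$ and $q(y)<q(x)$. Every arrow $y\to x$ satisfies $y\prec x$. The path of one colour that goes once around an endpoint leads from $y$ to $y+n$. We call it a *full turn*, and call its proper initial subpaths *short*.

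**Lemma 4.1.**

1. *A short positive path from $y$ to $x$ has $q(x)\le y+n$. A short negative path has $x<q(y)$.*
2. *If $y\prec x$, then $q(x)\ge y+n+1$ or $x\ge q(y)$.*

*Proof.* Prolong a short path by one arrow, to a vertex $x'\preceq y+n$. In the positive case, $q(x)=x'\le y+n$. In the negative case, $x+n+1=q(x')\le q(y)+n$.

If (2) failed, we would have
$$2y<2x<2q(y)-1<2q(x)-1<2y+2n.$$
The traversals of two edges would then interlace within one period, which is impossible in a tree. ∎

For a representation $M$ of $\widehat Q$ on $V=\bigoplus V_x$, let $M^\pm$ be the sum of the arrows of one colour. Let $C^\pm$ be the sum of the full turns of that colour, and $S^\pm$ the sum of its nontrivial short paths. Impose the relations
$$M^+M^-=M^-M^+=0,\qquad C^++C^-=0. \tag{4.1}$$
Put
$$z=z(M)=1-M^-+S^+.$$
We have $(1+S^\pm)M^\pm=M^\pm(1+S^\pm)=S^\pm+C^\pm$, so (4.1) gives $z^{-1}=1-M^++S^-$. Write $z_{xy}$ for the block $V_y\to V_x$. By Lemma 4.1(1),
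$$z_{xy}\ne0\ \Rightarrow\ q(x)\le y+n+1,\qquad (z^{-1})_{xy}\ne0\ \Rightarrow\ x\le q(y). \tag{4.2}$$
In the cases of equality, these blocks are $-M_\alpha$ and $-M_\beta$, respectively.

We use this in two settings.

* **Finite case.** The space $V$ has finite dimension $N$, and $G=\mathrm{GL}(V)$.
* **Periodic case.** For some $p>0$ we have $q(x+p)=q(x)+p$, and $M$ is invariant under translation by $p$. Put $N=\dim V_1+\dots+\dim V_p$. All matrices are periodic, with finitely many nonzero blocks in each row. They are $N\times N$ matrices over $k[t,t^{-1}]$, where $t$ is translation by $-p$, and $G=\mathrm{GL}_N(k((t)))$.

Let $\mathfrak p$ be the algebra of matrices supported on the blocks $(x,y)$ with $x\le y$. Define $\mathfrak p'$ in the same way by $q(x)\le q(y)$. Let $P,P'$ be the corresponding parabolic or parahoric subgroups, and take the standard Borel or Iwahori subgroup $B$ inside $P'$.

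The group $P$ is conjugate to a standard subgroup by the permutation comparing the two orders. So the base point of $G/P$ is a torus-fixed point, which we call $v$. Define
$$\zeta(M)=z(M)P/P.$$
Since $z$ is lower unitriangular in the $q$-order, $\zeta(M)\in X^v_\circ$.

### 4.2. The map is a scheme-theoretic isomorphism

**Theorem 4.2.** *In both cases, $\zeta$ is an equivariant Zelevinsky map on the variety of representations satisfying (4.1).*

*Proof.* The matrix $z$ lies in the unipotent group opposite to $P$, which maps isomorphically onto an open neighbourhood of $X^v_\circ$. The representation $M$ can be read off from $z$ and $z^{-1}$. Hence $\zeta$ is a closed embedding. It is equivariant for $\mathrm{GL}(\mathbf d)$, the common Levi subgroup of $P$ and $P'$.

The closure of $P'zP/P$ is a Schubert variety $X_w$, and $\zeta(\overline{\mathcal O_M})$ is a closed subvariety of $Y_w^v$. As $Y_w^v$ is reduced and irreducible, it suffices to prove
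$$\dim X_w\le \ell(v)+\dim\mathcal O_M. \tag{4.3}$$

Let $\mathfrak s=\mathfrak p'\cap z\mathfrak pz^{-1}$. The stabilizer of $zP/P$ in $P'$ is the unit group of an associative algebra, so it is smooth and $\dim X_w\le\dim\mathfrak p'/\mathfrak s$. In the periodic case this is computed in a finite-dimensional quotient through which $P'$ acts.

Decompose $\mathfrak p'=\mathfrak l\oplus\mathfrak n\oplus\mathfrak c$, according as a block $V_x\to V_y$ has $y=x$, $y<x$ or $y>x$. Then $\mathfrak l=\mathfrak{gl}(\mathbf d)$ and $\dim\mathfrak c=\dim P'P/P=\ell(v)$.

Take a block $\phi:V_x\to V_y$ of $\mathfrak n$, together with its translates in the periodic case. Then $y\prec x$, so Lemma 4.1(2) gives two possibilities.

* If $q(x)\ge y+n+1$, then (4.2) gives $z\phi\in\mathfrak p'$ and $\phi z\in\mathfrak p$. Thus $z\phi\in\mathfrak s$.
* If $x\ge q(y)$, then (4.2) gives $\phi z^{-1}\in\mathfrak p'$ and $z^{-1}\phi\in\mathfrak p$. Thus $\phi z^{-1}\in\mathfrak s$.

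Give a block $V_x\to V_y$ of $\mathfrak p'$ the height $q(x)-q(y)\ge0$. In either case, the element of $\mathfrak s$ differs from $\phi$ by blocks of smaller height. Induction on height gives $\mathfrak p'=\mathfrak s+\mathfrak l+\mathfrak c$.

Finally, $\operatorname{End}(M)\subset\mathfrak s\cap\mathfrak l$. Therefore
$$\dim\mathfrak p'/\mathfrak s\le\dim\mathfrak c+\dim\mathfrak l-\dim\operatorname{End}(M),$$
which gives (4.3). ∎

*Proof of Theorem 1.2.* An algebra on a tree is monomial, so necessity follows from Lemma 3.1.

For a string algebra, choose a two-colouring by Lemma 2.1. Let $Q^\pm$ consist of all vertices of $Q$ and the arrows of one colour. Their components are directed paths, possibly trivial. Form a graph $\mathcal T$ with these components as vertices and with one edge for each $x\in Q_0$, joining the two components that contain $x$. It is connected, with $|Q_0|$ edges and $|Q_0|+1$ vertices, so it is a tree. Order the edges at each vertex cyclically along the corresponding path.

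Now $Q$ is a subquiver of $\widehat Q/n\mathbb Z$. Being a tree, it lifts to $\widehat Q$. A $\Lambda$-module, extended by zero, satisfies (4.1), with $C^\pm=0$. Apply the finite case of Theorem 4.2. ∎

*Proof of Theorem 1.3.* Suppose the Brauer tree has $p$ edges and exceptional multiplicity $m$. Glue $m$ copies cyclically at the exceptional vertex to obtain $\mathcal T$, and make that vertex negative. Rotation gives $q(x+p)=q(x)+p$.

The quotient $\widehat Q/p\mathbb Z$ is the Brauer quiver, including the redundant loops at non-exceptional leaves. After changing the sign of one arrow in each positive cycle, (4.1) is the usual presentation of the Brauer tree algebra. Apply the periodic case. ∎

### 4.3. Zelevinsky permutation and indecomposable multiplicities

Let $\Lambda$ be a string algebra on a tree. View $w$ as a permutation matrix, with block rows ordered by $q(x)$ and block columns by $x$. Since $X_w$ is $P'$-stable, $w$ is determined by the number of ones in each block. The following extends [XZ, Theorem 1.2].

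**Proposition 4.3.** *The number of ones in block $(x,y)$ of $w$ is*

* *the multiplicity in $M$ of the string read from $y$ to $x$, if there is such a string;*
* *$\operatorname{rank}M_a$, if an arrow $a$ is read from $x$ to $y$;*
* *zero otherwise.*

*Proof.* The counts are determined by the southwest block ranks of $z$, and are additive in $M$. So let $M$ be a string module, with vertices $x_0,\dots,x_m$ in reading order.

By (4.2), the entry $-M_\alpha$ is the only nonzero entry in its southwest submatrix of $z$. The same holds for $-M_\beta$ in $z^{-1}$. Hence $w$ has a one in each position $(x_i,x_{i+1})$. The remaining one must be at $(x_m,x_0)$. ∎

**Example 4.4.** Take negative arrows $1\xrightarrow{A_1}3\xrightarrow{A_2}4$ and positive arrows $2\xrightarrow{B_1}3\xrightarrow{B_2}5$, with $A_2B_1=B_2A_1=0$. The columns are ordered $1,2,3,4,5$ and the rows $2,1,3,5,4$, giving
$$z=\begin{pmatrix}0&1&0&0&0\\1&0&0&0&0\\-A_1&B_1&1&0&0\\0&B_2B_1&B_2&0&1\\0&0&-A_2&1&0\end{pmatrix}.$$
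For the sum of the two maximal strings, $v=213465$ and $w=451623$. The locus has dimension $8-2=6$.

For the seven-vertex example of [XZ], the construction returns their two orders and their matrix, up to the signs of the left arrows.

## 5. Zelevinsky map for two-coloured algebras

We prove (1) ⇒ (2) in Theorem 1.4. Delete the vertices with $d_x=0$, and the loops at vertices with $d_x=1$. This does not change $R(\mathbf d)$.

### 5.1. The Kac–Moody algebra

For distinct arrows $a,b$, let $\kappa_{ab}$ count the true equalities among $s(a)=s(b)$ and $t(a)=t(b)$. Put $\kappa_{aa}=0$. Let $\mathfrak h$ have basis $\varepsilon_{x,i}$ ($1\le i\le d_x$) and $\delta_a,\partial_a$ ($a\in Q_1$). Make the $\varepsilon_{x,i}$ orthonormal and orthogonal to the other vectors, and put
$$(\delta_a,\delta_b)=-\kappa_{ab},\qquad(\partial_a,\delta_a)=-1,$$
with the remaining products zero. The linearly independent vectors
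$$\varepsilon_{x,i}-\varepsilon_{x,i+1},\qquad \alpha_a=\varepsilon_{s(a),d_{s(a)}}-\varepsilon_{t(a),1}+\delta_a$$
have norm 2 and nonpositive integral mutual products. They are the simple roots of a symmetric Kac–Moody algebra $\mathfrak g$, with group $G$.

Let $P$ be the standard parabolic obtained by omitting the $\alpha_a$, and let $L$ be its Levi subgroup. The algebra $\mathfrak g$ is graded by $\mathbb Z^{Q_1}$, with degree zero part $\mathfrak l=\mathfrak{gl}(\mathbf d)+\mathfrak h$. Comparing highest weights gives
$$\mathfrak g_{-a}=\operatorname{Hom}(V_{s(a)},V_{t(a)}),\qquad \mathfrak g_a=\operatorname{Hom}(V_{t(a)},V_{s(a)}),$$
where for a loop we take traceless maps. The element $\partial_b$ acts by 1 on $\mathfrak g_{-b}$ and by 0 on the other $\mathfrak g_{-a}$.

We compute modulo the centre of $\mathfrak g$, so that $\delta_a=\sum_b\kappa_{ab}\partial_b$. For $\phi\in\mathfrak g_a$,
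$$[\phi,M_a]=\phi M_a-M_a\phi+\operatorname{tr}(\phi M_a)\sum_b\kappa_{ab}\partial_b. \tag{5.1}$$
Indeed, this holds for the Chevalley generators, and their tensor product generates $\mathfrak g_a\otimes\mathfrak g_{-a}$ over $\mathfrak l$.

The group $L$ acts on $R(\mathbf d)$ by base change and by rescaling arrows. Rescaling does not change the isomorphism class of a string module, so the $L$-orbits are the $\mathcal O_M$.

The subquiver $Q^\epsilon$ of colour $\epsilon$ is a disjoint union of directed paths and oriented cycles, and $\kappa$ vanishes on it. The corresponding Levi subalgebra of $\mathfrak g$ has components of finite and affine type A. By their matrix realizations [Ka, Chapter 7], its brackets in nonzero degree are commutators in the associative algebra
$$\mathcal A^\epsilon=\bigoplus_\omega\operatorname{Hom}(V_{s(\omega)},V_{t(\omega)}),$$
where $\omega$ runs over the reduced walks in $Q^\epsilon$.

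### 5.2. Construction of the map

Write $b\triangleright c$ if $b$ and $c$ have opposite colours and $b$ finishes where $c$ starts, in the reading direction. Thus $\kappa_{bc}\ne0$ exactly when $b\triangleright c$ or $c\triangleright b$. Let $D(a)$ be the set of arrows occurring in strings of one colour whose reading starts with $a$. It contains $a$.

Order the arrows as $a_1<\dots<a_m$ so that
$$b\in D(a),\quad b\triangleright c\quad\Longrightarrow\quad a<c. \tag{5.2}$$
This is possible because a cycle of these constraints would concatenate to arbitrarily long strings.

Let $N_i^\epsilon$ be the sum of the $M_a$ of colour $\epsilon$ with $a\le a_i$. It is nilpotent in $\mathcal A^\epsilon$, so its powers are traceless and belong to $\mathfrak g$. Put $z_0^\epsilon=1$ and
$$z_i^\epsilon=(1-N_i^\epsilon)^{-\epsilon}=\exp\Bigl(\epsilon\sum_{j\ge1}(N_i^\epsilon)^j/j\Bigr).$$
If $a_i$ has colour $\epsilon$, let $g_i=z_i^\epsilon(z_{i-1}^\epsilon)^{-1}$. Define
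$$\zeta(M)=g_m\cdots g_1P/P.$$

To see that these elements belong to $G$, use $L$ to make the standard basis a string basis of $M$. Then $M_b$ is a sum of matrix units, which we call the *edges* labelled $b$. They are real root vectors. The edges of one colour form disjoint directed paths on the basis. They therefore generate a product of finite-dimensional unitriangular groups in $G$, which contains the $z_i^\epsilon$.

For the two colours we have, respectively,
$$g_i=1+(1-N_i^+)^{-1}M_{a_i},\qquad g_i=1-M_{a_i}(1-N_{i-1}^-)^{-1}.$$
Arrows outside $D(a_i)$ do not contribute to these expressions. Hence:

$(*)$ *The element $g_i$ lies in the group generated by the root subgroups of edges with labels $c\in D(a_i)$, $c\le a_i$.*

**Lemma 5.1.** *The map $\zeta$ is an $L$-equivariant closed embedding in $X^e_\circ$.*

*Proof.* Equivariance is clear from the formula. Embed $G/P$ in the projectivization of the integrable module of highest weight $-\sum_a\partial_a$, with highest vector $u$. This weight takes the value 1 on each $\alpha_a$ and 0 on the other simple roots.

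Each coordinate of $g_m\cdots g_1u$ is a polynomial in $M$. There are finitely many orbits and $L$ preserves degrees, so these vectors lie in one finite-dimensional $P$-submodule. The coefficient of $u$ is 1. The component of degree $-a$ is $\pm M_au$, which determines $M_a$ linearly. ∎

### 5.3. The image of a quiver locus

**Proposition 5.2.** *For every $M$ and every $\phi\in\mathfrak g_a$, there are $l',l''\in\mathfrak l$ with*
$$\operatorname{Ad}(g_m\cdots g_1)(\phi-l'')=\phi-l'.$$

*Proof.* We may use a string basis. Let $a$ have colour $\epsilon$, and put $\tau=\operatorname{tr}(\phi M_a)$. Define
$$l_s=\phi M_a+\tau\!\!\sum_{b\ne a,\ s(b)=s(a)}\!\!\partial_b,\qquad l_t=M_a\phi-\tau\!\!\sum_{b\ne a,\ t(b)=t(a)}\!\!\partial_b.$$
Then $[\phi,M_a]=l_s-l_t$ by (5.1). Take $(l',l'')=(l_s,l_t)$ if $\epsilon=+$, and $(l_t,l_s)$ otherwise. Set
$$\xi_i=\operatorname{Ad}(z_i^\epsilon)(\phi-l'').$$

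*Step 1: computing $\xi_i$.* Write $N=N_i^\epsilon$. If $a_i\ge a$, then $\phi N=\phi M_a$ and $N\phi=M_a\phi$ in $\mathcal A^\epsilon$. The identity
$$(1-N)(\phi-\phi N)=(\phi-N\phi)(1-N)$$
gives $\operatorname{Ad}(1-N)(\phi-l_s)=\phi-l_t$ in all nonzero degrees. In degree zero this equality is (5.1). Hence
$$\xi_i=\phi-l'\qquad\text{if }a_i\ge a. \tag{5.3}$$

If $a_i<a$, then $\phi N=N\phi=0$. Apart from its unchanged $\partial$-term, $\operatorname{Ad}(z_i^\epsilon)l''$ is $(1-N)^{-1}M_a\phi$ or $\phi M_a(1-N)^{-1}$, according to the colour. Only arrows of $D(a)$ contribute. So in this case $\xi_i$ belongs to the Lie algebra generated by $\phi$, $l''$ and the edges with labels $b\in D(a)$, $b\le a_i$.

*Step 2: commutation.* Let $f$ be an edge whose label $c$ has colour $-\epsilon$.

* It commutes with $\phi$, for degree reasons.
* It commutes with $l'$ unless $c\triangleright a$, and with $l''$ unless $a\triangleright c$. This follows from $M_af=fM_a=0$.
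* It commutes with every edge whose label $b$ has colour $\epsilon$, unless $b\triangleright c$ or $c\triangleright b$. Indeed, if $\kappa_{bc}=0$, the two edges share no basis vector, since mixed products vanish. Their roots are then orthogonal. The sum has norm 4, so it is not a root.

*Step 3: induction.* We show that $\operatorname{Ad}(g_i)\xi_{i-1}=\xi_i$ for all $i$. This is immediate if $a_i$ has colour $\epsilon$. Otherwise $\xi_i=\xi_{i-1}$, and by $(*)$ it suffices to show that $\xi_i$ commutes with each edge $f$ whose label satisfies $c\in D(a_i)$, $c\le a_i$.

Suppose $a_i>a$. Then (5.2) excludes $c\triangleright a$, so $f$ commutes with (5.3).

Suppose $a_i<a$. If $b\in D(a)$, which includes $b=a$, then $b\triangleright c$ would give $a<c\le a_i$. If $b\le a_i$, then $c\triangleright b$ would give $a_i<b$. Both are impossible, so $f$ commutes with all the generators listed in Step 1.

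Since $\xi_0=\phi-l''$ and $\xi_m=\phi-l'$, the proof is complete. ∎

*Proof of (1) ⇒ (2).* By Proposition 5.2, the vector fields of $\phi$ and $l'$ agree at $\zeta(M)$. Thus every $\mathfrak g_a$ is tangent to the $L$-orbit $\zeta(\mathcal O_M)$ at each of its points. These spaces and $\mathfrak l$ generate $\mathfrak p$. As we are in characteristic zero, the closure of $\zeta(\mathcal O_M)$ in $G/P$ is $P$-stable.

This closure is irreducible and finite-dimensional, so it is a Schubert variety $X_w$. Lemma 5.1 now gives $\overline{\mathcal O_M}\cong X_w\cap X^e_\circ$. ∎

**Example 5.3.** Take nilpotent loops $b_1,b_2$ at vertices $1,2$, and an arrow $a:2\to1$ with $b_1a=ab_2=0$. For $d_1,d_2\ge3$, the Dynkin diagram consists of two cycles joined through one extra node, and
$$\zeta(M)=(1-M_{b_2})^{-1}(1-M_a)(1-M_{b_1})^{-1}P/P.$$

## 6. Necessity of the two-colouring

The implications from (2) to (3) and (4) are trivial. It remains to deduce (1). By Lemma 3.1 every $R(\mathbf d)$ has finitely many orbits. A representation-infinite string algebra has a one-parameter family of band modules [BR], so it suffices to construct a two-colouring. We work in one of two situations.

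* **(E)** All $d_x=6$, and $\zeta$ is equivariant.
* **(F)** All $d_x=2$, and $Q$ has no loops or oriented 2-cycles. Here $\Lambda$ is a string algebra by Lemma 3.1.

Write $R=R(\mathbf d)$. Finiteness excludes parallel arrows, including two loops at one vertex. It also shows that the connected group $H=\mathrm{GL}(\mathbf d)\times(\mathbb C^*)^{Q_1}$ preserves every orbit, where the second factor rescales arrows.

Through $\zeta$, the variety $R$ inherits an action of $T$ and the Poisson structure $\pi$. The torus preserves each orbit, and $\pi$ is tangent to each orbit. Let $\bar\pi$ be the average of $\pi$ over $H$, defined by the Reynolds operator. It is an invariant bivector field, still tangent to every orbit. We extract the colouring from its coefficients.

### 6.1. The coefficients of $\bar\pi$

Extend $\bar\pi$ to an invariant bivector field on $E=\bigoplus_a\operatorname{Hom}(V_{s(a)},V_{t(a)})$. Invariance under rescaling makes it quadratic.

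Let $\Delta$ be a quiver of type $A_3$, $A_4$ or $D_4$, with a map to $Q$ that is injective on the ends at each vertex. Give its leaves dimension 1 and its other vertices dimension 2. In both (E) and (F) we can assign disjoint sets of basis vectors to its vertices. Its representation space then becomes a coordinate subspace $E_\Delta\subset E$. For $M\in E_\Delta$ and $\xi\in\mathfrak{gl}(\mathbf d)$, injectivity on ends gives
$$\operatorname{pr}_{E_\Delta}(\xi\cdot M)=\xi_\Delta\cdot M, \tag{6.1}$$
where $\xi_\Delta$ consists of the diagonal blocks indexed by the vertices of $\Delta$.

Restrict $\bar\pi$ to $E_\Delta$ and project its values to $\bigwedge^2E_\Delta$. The result $\bar\pi_\Delta$ is invariant under base change for $\Delta$. By (6.1), it is tangent to the base change orbits at points of $E_\Delta\cap R$.

Identify each two-dimensional space with its dual by a symplectic form $\langle\ ,\ \rangle$. We claim that
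$$\bar\pi_\Delta(M)=\sum_{h,h'}c(h,h')\,\sigma_{hh'}(M_h\otimes M_{h'})+\sum_{a\ne b}e_{ab}\,M_a\otimes M_b, \tag{6.2}$$
with antisymmetric coefficients. The first sum runs over distinct ends at a common vertex of $\Delta$. The matrix $M_h$ is that of the arrow containing $h$, and $\sigma_{hh'}$ exchanges the two factors $\mathbb C^2$ at that vertex.

Indeed, since $\Delta$ is a tree, invariance under scalar base changes makes the $(a,b)$-component bilinear in $M_a,M_b$. For $a=b$ it vanishes, because the symmetric and exterior squares of a matrix space have no common constituent. For $a\ne b$, the invariant endomorphisms are spanned by the identity and, if the arrows meet, the exchange.

A linked pair $h,h'$ of $Q$ defines a quiver $\Delta$ of type $A_3$ with $E_\Delta\subset R$, and hence a number $c(h,h')$. By invariance it is independent of the chosen basis vectors. By restriction it is the coefficient of that pair in every larger $\Delta$.

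**Lemma 6.1.** *Let $h,\bar h$ be the two ends of an arrow, and let $h'$ be linked to $h$.*

1. *If $h''$ is linked to $h$, then $c(h',h)=c(h'',h)$.*
2. *If $h''$ is linked to $\bar h$, then $c(h',h)=-c(h'',\bar h)$.*

*Proof.* In each case we use a semi-invariant $f$ on $E_\Delta$. The only possible relation is the path through the arrows of $h'$ and $h''$, and this path, if it exists, evaluates to $\pm f$. Thus $\{f=0\}\subset R$, and the contraction of $\bar\pi_\Delta$ with $df$ vanishes there. The second sum of (6.2) contributes nothing to this contraction, since $f$ is homogeneous in each arrow.

For (1), assume $h'\ne h''$ and take the $D_4$ quiver defined by $h,h',h''$. Its representations are triples $u,u',u''\in\mathbb C^2$. Put $f=\langle u',u''\rangle$. At a point with $u''=u'$, the $u$-component of the contraction is
$$\bigl(c(h',h)-c(h'',h)\bigr)\langle u,u'\rangle u'.$$

For (2), take the $A_4$ quiver defined by $h',h,\bar h,h''$. Its representations are triples $(u',m,u'')$ with $m\in\mathbb C^2\otimes\mathbb C^2$. Put $f=\langle u'\otimes u'',m\rangle$. In a symplectic basis, take $u'=u''=e_1$ and $m=e_1\otimes e_2+e_2\otimes e_1$. Then $f=0$, and the $m$-component of the contraction is
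$$-\bigl(c(h',h)+c(h'',\bar h)\bigr)\,e_1\otimes e_1.\qquad∎$$

For an end $h$ that has a link, put $c(h)=c(h',h)$, where $h'$ is any end linked to it. This function changes sign along every edge of a cycle of $\Gamma$. Consequently:

$(**)$ *If a component of $\Gamma$ contains an odd cycle, all its coefficients $c(h,h')$ vanish.*

### 6.2. The equivariant case

**Lemma 6.2.** *In situation (E), every $c(h,h')$ is nonzero.*

*Proof.* Let $L$ be the Levi subgroup of Definition 1.1. Separating the roots of $L$ in $r$ gives $\pi=\pi_L+\pi'$, where $\pi'$ is $L$-invariant. In suitable bases, $\pi_L$ is the quadratic field induced by
$$\sum_x\nu_x\sum_{i<j}E_{ij}^x\wedge E_{ji}^x,\qquad\nu_x\ne0.$$

We first show that $\pi$ has no terms of degree less than two. It vanishes at the orbit $\{0\}$, which corresponds to $vP/P$. Choose a dominant cocharacter $\eta$ with centralizer $L$. Since $L$ fixes $vP/P$, all weights of $\eta$ on $T_0R$ are nonzero.

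Let $R_a\subset R$ be the subvariety on which all arrows except $a$ vanish. Then $T_0R=\bigoplus_aT_0R_a$. Each summand is $\eta$-stable and irreducible under $\mathrm{SL}(\mathbf d)$, so it has a single nonzero $\eta$-weight. The linear part of $\pi$ commutes with $\eta$ and, by tangency, maps $T_0R_a$ to $\bigwedge^2T_0R_a$. It is therefore zero. It follows that the quadratic part $\pi_2=\pi_L+\pi'_2$ is Poisson.

The field $\pi'_2$ is $\mathrm{GL}(\mathbf d)$-invariant, because its weights for scalar base changes lie between $-4$ and $4$ and are divisible by 6.

Let $a,b$ be the arrows of $h,h'$, possibly equal, and restrict to the Poisson subvariety $R_{ab}$ on which the other arrows vanish. There are no parallel arrows, so every rescaling on $R_{ab}$ is a product of a homothety and a scalar base change. Hence $\pi_2=\pi_L+\bar\pi$ on $R_{ab}$. This field is invariant under the diagonal torus of $H$.

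Let $\Delta$ be the $A_3$ quiver of the link, and let $S$ be the largest subtorus fixing $E_\Delta$ pointwise. Its fixed locus in $R_{ab}$ is exactly $E_\Delta$. Indeed, the weight $\varepsilon_i-\varepsilon_j+\delta_c$ of a matrix entry lies in the span of the weights of $E_\Delta$ only if $\delta_c$ is the signed sum of the labels on the reduced walk between the corresponding vertices of $\Delta$. Here $\delta_c$ denotes the character rescaling $c$. That walk has length at most two, so it must be a single arrow.

The fixed locus of a torus preserving a Poisson structure inherits one by projection: brackets of invariant functions, restricted to the fixed locus, depend only on their restrictions. By (6.1), the inherited structure on $E_\Delta=\mathbb C^2\oplus\mathbb C^2$ is
$$\nu_x\,E_{12}\wedge E_{21}+\bar\pi_\Delta.$$
If $c(h,h')=0$, the second term is a multiple of the wedge of the two Euler fields. Its Schouten brackets with both terms vanish. The Jacobi identity then forces $E_{12}\wedge E_{21}\wedge(E_{11}-E_{22})$ to act as zero. This is false, since $\mathrm{SL}_2$ has three-dimensional orbits on $\mathbb C^2\oplus\mathbb C^2$. ∎

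Together with $(**)$, this proves (3) ⇒ (1).

### 6.3. Removing equivariance

We use a local invariant. Suppose a smooth variety has four subvarieties given locally by
$$\{x_2=x_3=0\},\quad\{x_1=x_3=0\},\quad\{x_3=0\},\quad\{x_3=x_1x_2\}, \tag{6.3}$$
where $dx_1,dx_2,dx_3$ are independent. Let $C$ be their intersection and $J$ its ideal. For a bivector field $\theta$ tangent to all four, the bracket $\{x_1,x_2\}$ lies in $(x_1,x_3)\cap(x_2,x_3)=(x_3,x_1x_2)$. Define a function $\gamma(\theta)$ on $C$ by
$$\{x_1,x_2\}\equiv\gamma(\theta)\,x_3\pmod{J^2}.$$

This function is independent of the choice of $x_1,x_2,x_3$. To see this, write $\{x_3,x_1\}=\lambda x_3$. Then $\lambda x_3+x_1\{x_1,x_2\}$ vanishes on $x_3=x_1x_2$, which forces $\lambda\in J$. Thus $\{x_3,x_1\}\in J^2$, and likewise $\{x_3,x_2\}\in J^2$. Any other choice has the form
$$u_1x_1+O(x_3),\qquad u_2x_2+O(x_3),\qquad u_3x_3,$$
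and the fourth subvariety forces $u_3=u_1u_2$ on $C$. Independence follows.

The map $\gamma$ is linear, and it vanishes on wedges of vector fields tangent to the four subvarieties.

**Lemma 6.3.** *Suppose (6.3) describes four Kazhdan–Lusztig subvarieties of $Y_w^v$ along a dense open subset $C$ of $Y_u^v$. Then $\gamma(\pi)$ is a nonzero constant.*

*Proof.* By (3.1), the corresponding Schubert subvarieties of $X_w$ have the form (6.3) at a point of $X_u^\circ$. By $B$-translation, this holds at every point of $X_u^\circ$. The resulting function $\gamma(\pi)$ on $X_u^\circ$ is regular and $T$-invariant, hence constant. It agrees with the original function because $Y_w^v$ is a Poisson subvariety.

We compute this constant at the fixed point of the transversal Poisson subvariety $Y_w^u$. That variety is smooth of dimension three at its attractive fixed point, so it is equivariantly isomorphic to its tangent space. By the relation $u_3=u_1u_2$, its weights have the form $-\beta_1,-\beta_2,-\beta_1-\beta_2$. Each is the weight of a $T$-stable curve, so all three are real roots.

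Let $\xi$ span the last root space. Up to sign, the derivative of $\pi$ along $\xi$ is the image of $\operatorname{ad}_\xi r$. The coefficient of $f_{\beta_1}\wedge f_{\beta_2}$ in this tensor is $-2(\xi,[e_{\beta_1},e_{\beta_2}])$.

The bracket is nonzero by $\mathfrak{sl}_2$-theory for the $\beta_1$-string through $\beta_2$, because $\beta_1+\beta_2$ is a root and $\dim\mathfrak g_{\beta_2}=1$. It pairs nontrivially with $\xi$, since $\beta_1+\beta_2$ is real. Hence $\gamma(\pi)\ne0$. ∎

*Proof of (4) ⇒ (1).* We are in situation (F). Suppose $\Gamma$ has an odd cycle. By Lemma 2.1, the cycle passes through an arrow.

Some arrow $a$ on the cycle shares its source or its target with another arrow of $Q$. Otherwise each run of links in the cycle would join the only head at a vertex to the only tail there. The cycle would then alternate between links and arrows, and have even length. Since both ends of $a$ have links, $a$ is the middle arrow of a string of length three that is not a directed path. For its $A_4$ quiver $\Delta$ we have $E_\Delta\subset R$.

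Let $Z$ be the $\mathrm{GL}(\mathbf d)$-saturation of the set of triples $(u',m,u'')\in E_\Delta$ with all three entries nonzero. On $Z$, the outer arrows have rank one and $m=M_a$ is any nonzero $2\times2$ matrix. If the outer vertices coincide in $Q$, the two kernel or image lines there are also required to be equal, or to be distinct, as they are in $E_\Delta$. Thus $Z$ is smooth and irreducible, and it is open in a locus.

Consider the four irreducible $H$-stable subvarieties of $Z$ given by
$$m\in\mathbb C^2\otimes u'',\qquad m\in u'\otimes\mathbb C^2,\qquad\langle u'\otimes u'',m\rangle=0,\qquad\det m=0.$$
Their closures are loci, as is the closure of their intersection $C$. Near a point of $C$, extend local generators of the lines $\mathbb Cu'$ and $\mathbb Cu''$ to bases. Then $m$ is a scalar multiple of
$$\begin{pmatrix}1&x_2\\x_1&x_3\end{pmatrix},$$
and the four subvarieties take the form (6.3). By Lemma 6.3, $\gamma(\pi)$ is a nonzero constant. Since $\gamma$ is linear and $H$-equivariant, $\gamma(\bar\pi)$ is the same constant.

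On the other hand, two arrows of $Q$ share at most one vertex, so the derivation of (6.2) applies to $Q$ itself. For an unlinked pair, the endomorphism complementary to the identity can be chosen to factor through the composite of the two arrows, which vanishes on $R$. For the linked pairs among our three arrows, the coefficients vanish by $(**)$.

Thus on $Z$ the field $\bar\pi$ is a combination of wedges of the fields that rescale arrows. These fields are tangent to every orbit, so $\gamma(\bar\pi)=0$. This contradiction completes the proof of Theorem 1.4. ∎

## 7. Some corollaries

**Corollary 7.1.** *Let $\Lambda$ be a Brauer tree algebra or a two-coloured representation-finite monomial algebra over $\mathbb C$. The intersection cohomology sheaves of its quiver loci vanish in odd degrees. For $M'\in\overline{\mathcal O_M}$, the Poincaré polynomial of the stalk at $M'$ is the Kazhdan–Lusztig polynomial of the longest representatives of the cosets attached to $M'$ and $M$.*

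*Proof.* By (3.1), these stalks are stalks on a Schubert variety. Our parabolic subgroups have finite type, so we may pull back to $G/B$ and apply [KL] and [Ku, §12.2]. ∎

For trees, Proposition 4.3 gives the two permutations directly from the decompositions of $M$ and $M'$.

**Corollary 7.2.** *The basic algebra of a block of a finite group algebra has Zelevinsky maps for all dimension vectors if and only if the defect groups of the block are cyclic.*

*Proof.* A block with cyclic defect groups is simple or is Morita equivalent to a Brauer tree algebra. Every other block is representation-infinite [Be, Chapter 6]. Brauer tree algebras are covered by Theorem 1.3. For a representation-infinite algebra, the second Brauer–Thrall theorem [Ba, Bo] gives a dimension vector with infinitely many orbits, and Lemma 3.1 applies. ∎
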